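\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\SF}{\mathscr{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Leb}{Leb}

\title[Weak closure up to a compact group]{King's Weak Closure Theorem holds up to a compact group: $\ZZ^n$- and $\RR^n$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

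\begin{abstract}
We prove that, for every rank-one action of $\ZZ^n$ or $\RR^n$, the quotient of the centralizer by the weak closure of the action is a compact group of dimension at most $n-1$. If the dimension is $n-1$, this group is the torus $\TT^{n-1}$, and this case occurs for every $n$. For $n=1$ the statement is King's Weak Closure Theorem. We also prove that a non-rigid rank-one action has finite index in its centralizer, and that every factor with infinite fibers is rigid. In dimension one, the method gives versions of King's theorems for every finite rank.
\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Jonathan King~\cite{King1986} describe the symmetries of a rank-one transformation $T$. The Weak Closure Theorem says that the centralizer $C(T)$ coincides with the weak closure $W(T)$ of the powers of $T$. The second theorem says that all proper factors of $T$ are rigid. In particular, a mildly mixing rank-one transformation is prime and commutes only with its powers. Janvresse, de la Rue and Ryzhikov~\cite{JRR} extended both theorems to flows, building on the joining approach of~\cite{Ryzhikov1993}.

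Both theorems fail in dimension two. Downarowicz and Kwiatkowski~\cite{DK2002} found a rank-one Morse $\ZZ^2$-action with $C(T)\neq W(T)$. Downarowicz and Serafin~\cite{DS2009} found a partially mixing one, which moreover has a non-rigid proper factor. On the positive side, it is deduced in~\cite{JRR} from a theorem of Pavlova that each automorphism commuting with a rank-one $\ZZ^n$-action appears with weight $2^{-n}$ in a weak limit of the action, and that proper factors are partially rigid. These results do not say how large the group
$$ Q(T):=C(T)/W(T) $$
can be, nor which factors can fail to be rigid.

Our main result is a form of the Weak Closure Theorem valid in all dimensions. \emph{For every rank-one action of $\ZZ^n$ or $\RR^n$, the group $Q(T)$ is compact, its dimension is at most $n-1$, and in case of equality it is the torus $\TT^{n-1}$} (Theorem~\ref{thm:main}). For $n=1$ this says that $Q(T)$ is trivial. For $n=2$ we show that $Q(T)$ is either finite or a circle. The result is sharp: for each $n$ we construct a rank-one $\ZZ^n$-action with $Q(T)\cong\TT^{n-1}$ (Theorem~\ref{thm:example}). We do not know whether $Q(T)$ is always a Lie group when $n\ge3$.

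Concerning rigidity, the exceptions to King's results turn out to be finite. A non-rigid rank-one action has finite index in its centralizer (Theorem~\ref{thm:nonrigid}), and a non-rigid factor of a rank-one action has finite fibers (Theorem~\ref{thm:factors}). By~\cite{DS2009}, ``finite'' cannot be replaced by ``trivial''.

The Weak Closure Theorem also fails for transformations of finite rank $m\ge2$, for which Kwiatkowski and Lacroix~\cite{KL2002} showed that $Q(T)$ can have any finite order, or be infinite. We prove that both of King's theorems survive for transformations and flows of rank $m$, in a form where the space is cut into $m$ pieces (Theorem~\ref{thm:finite rank}).

The proofs compare the positions of $x$ and $Sx$ in a tower, simultaneously for all $S\in C(T)$. This exhibits $Q(T)$ as a Lipschitz image of a subset of the unit cube. When $Q(T)$ is infinite, an invariance argument pushes this subset to the boundary of the cube, which accounts for the loss of one dimension. We borrow from~\cite{Ryzhikov1993,JRR} the decomposition of a joining into columns, and the idea of playing the invariance under $S$ against an extremal choice. Bounds on the centralizer obtained by counting overlaps of towers go back to King~\cite{King1988}.

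\section{Preliminaries and notations}

Throughout, $\Gamma$ is $\ZZ^n$ or $\RR^n$, with standard basis $\e_1,\dots,\e_n$, and $|\cdot|$ is the $\ell^1$-norm. We consider a measure-preserving action $T=(T_\gamma)_{\gamma\in\Gamma}$ on a Lebesgue space $(X,\mu)$, where $\mu$ is a continuous probability measure. By~\cite{Varadarajan1963} we may assume that $X$ is a compact metric space on which $T$ is continuous. Distances on compact spaces are denoted by $d$ and are bounded by $1$.

\subsection*{Centralizer and weak closure}

The weak topology on the automorphisms of $(X,\mu)$ is given by the right-invariant distance
$$ \rho(S,S'):=\int_X d(Sx,S'x)\,d\mu(x). $$
We denote by $C(T)$ the group of automorphisms commuting with $T$, and by $W(T)$ the closure of $\{T_\gamma:\gamma\in\Gamma\}$. The action is \emph{rigid} if $T_{\gamma_l}\to\Id$ for some sequence with $|\gamma_l|\to\infty$. It is \emph{mildly mixing} if its only rigid factor is the one-point system.

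When $C(T)$ is Abelian, we write $Q=Q(T)$ additively, we denote by $[S]$ the class of $S$, and we set
$$ \|q\|:=\inf\{\rho(S,\Id):[S]=q\}. $$
This defines an invariant distance compatible with the topology of the Abelian Polish group $Q$. Such a distance is always complete.

\subsection*{Towers}

A \emph{sequence of towers} consists of steps $s_j>0$ (equal to $1$ if $\Gamma=\ZZ^n$), boxes
$$ R_j=\prod_{i=1}^n\{0,\dots,h_j(i)-1\},\qquad s_jh_j(i)\to\infty\ \text{ for each }i, $$
and sets $E_j$ such that the \emph{levels} $T_{s_jr}E_j$, $r\in R_j$, are disjoint. Let $Y_j$ be the union of the levels, and let $p_j:Y_j\to R_j$ give the index of the level. For $k\in\ZZ^n$ we put
$$ Y_j(k):=\{y\in Y_j:\ p_j(y)+k\in R_j\}. $$

\begin{definition}
The action has \emph{rank at most $m$} if there are $m$ sequences of towers, disjoint for each $j$, such that the partitions formed by all their levels and the remainder of $X$ converge to the partition into points.
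\end{definition}

The total measure of the towers then tends to $1$. Moreover each of the $m$ sequences is \emph{approximating}: for every measurable map $f$ from $X$ to a compact metric space $Z$, there are maps $u_j:R_j\to Z$ with $\int_{Y_j}d(f,u_j\circ p_j)\,d\mu\to0$. It is classical that a rank-one action is ergodic and has simple spectrum, so that its centralizer is Abelian.

\subsection*{Ultraproducts}

Fix a non-principal ultrafilter $\UU$ on the indices $j$. Let $\widehat X$ be the corresponding ultrapower of $X$, whose points are classes of sequences $x=(x_j)$, and let $\hat\mu$ be its Loeb measure~\cite{Loeb1975}. We need the following facts.
\begin{itemize}
\item For uniformly bounded measurable functions $g_j$ on $X$, we have
$$\int\lim_\UU g_j(x_j)\,d\hat\mu(x)=\lim_\UU\int g_j\,d\mu.$$
\item Any sequence of automorphisms of $(X,\mu)$ acts on $\widehat X$ and preserves $\hat\mu$. A single automorphism acts as a constant sequence.
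\item The map $\st(x):=\lim_\UU x_j$ sends $\hat\mu$ to $\mu$. By Lusin's theorem, if $f$ is a measurable map from $X$ to a compact metric space, then $\lim_\UU f(x_j)=f(\st x)$ for almost every $x$.
\end{itemize}
Relations between subsets of $\widehat X$ are understood modulo null sets.

For a sequence $k=(k_j)$ in $\ZZ^n$, let $T^k$ be the automorphism of $\widehat X$ given by $(T_{s_jk_j})$. For $S\in C(T)$ we consider the \emph{coincidence set}
$$ F(S,k):=\bigl\{x\in\widehat X:\ \st(T^kx)=S(\st x)\bigr\}. $$
It follows from the definition that
\begin{equation}
\label{eq:composition}
\begin{gathered}
F(S,k)\cap T^{-k}F(S',k')\subset F(S'S,k+k'),\\
T^kF(S,k)=F(S^{-1},-k).
\end{gathered}
\end{equation}
The facts listed above give
\begin{equation}
\label{eq:distance}
\lim_\UU\rho(T_{s_jk_j},S)\le 1-\hat\mu\bigl(F(S,k)\bigr).
\end{equation}
Since $\st\circ S'=S'\circ\st$ almost everywhere, we also have
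\begin{equation}
\label{eq:invariance}
S'F(S,k)=F(S,k)\quad\text{whenever $S'$ commutes with $T$ and $S$.}
\end{equation}

\section{Offsets}

The first lemma says that a relation between two points of a tower spreads to almost all pairs of levels having the same relative position.

\begin{lemma}[Overlap Lemma]
\label{lemma:overlap}
Consider an approximating sequence of towers and a self-joining $\nu$ of $T$. Let $f,f'$ be measurable maps from $X$ to a compact metric space such that $f(x)=f'(x')$ for $\nu$-almost every $(x,x')$. Set
$$ \err_j(k):=\int_{Y_j(k)}d\bigl(f(y),f'(T_{s_jk}y)\bigr)\,d\mu(y). $$
Then
$$ \int_{Y_j\times Y_j}\err_j\bigl(p_j(x')-p_j(x)\bigr)\,d\nu(x,x')\longrightarrow0. $$
\end{lemma}

\begin{proof}
Choose maps $u_j,u'_j$ on $R_j$ such that
$$ \eta_j:=\int_{Y_j}\bigl(d(f,u_j\circ p_j)+d(f',u'_j\circ p_j)\bigr)\,d\mu\longrightarrow0, $$
and let $D_j(k):=\sum_{r\in R_j\cap(R_j-k)}d\bigl(u_j(r),u'_j(r+k)\bigr)$. By the triangle inequality,
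$$ \err_j(k)\le\eta_j+\mu(E_j)D_j(k). $$
The column $\{p_j(x')-p_j(x)=k\}$ is the union of at most $\#R_j$ cells of the form $T_{s_jr}E_j\times T_{s_j(r+k)}E_j$. By invariance, they all have the same $\nu$-measure $c_j(k)$. Since $\mu(E_j)\,\#R_j\le1$, the integral in the statement is at most
$$ \eta_j+\sum_kc_j(k)D_j(k)=\eta_j+\int_{Y_j\times Y_j}d\bigl(u_j(p_j(x)),u'_j(p_j(x'))\bigr)\,d\nu\le2\eta_j. \qedhere$$
\end{proof}

In the remainder of this section and in the next one, $T$ has rank one. We rescale the towers to the cube $B:=[0,1]^n$, setting
$$ a(x):=\lim_\UU\left(\frac{p_j(x_j)(i)}{h_j(i)}\right)_{1\le i\le n},\qquad
\bar k:=\lim_\UU\left(\frac{k_j(i)}{h_j(i)}\right)_{1\le i\le n}. $$
We only use sequences $k$ for which $\bar k$ is finite. The \emph{position} $a(x)$ is defined almost everywhere and is uniformly distributed on $B$. Indeed $h_j(i)\to\infty$: this is clear when the steps are bounded, and for $\Gamma=\RR^n$ we require as usual that $s_j\to0$. If $a(x)+\bar k$ is interior to $B$, then $a(T^kx)=a(x)+\bar k$.

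For $\kappa\in\RR^n$ let $B_\kappa:=B\cap(B-\kappa)$. We define the \emph{defect}
$$ \delta(S,k):=\hat\mu\bigl(\{a\in B_{\bar k}\}\setminus F(S,k)\bigr). $$
By~\eqref{eq:composition} we have $\delta(S^{-1},-k)=\delta(S,k)$. By~\eqref{eq:distance},
\begin{equation}
\label{eq:norm}
\|[S]\|\le1-\hat\mu\bigl(F(S,k)\bigr)\le\delta(S,k)+|\bar k|.
\end{equation}

\begin{definition}
A pair $(q,\kappa)\in Q\times\RR^n$ is an \emph{offset} if there are $S_l\in C(T)$ and sequences $k^l$ such that $[S_l]\to q$, $\overline{k^l}\to\kappa$ and $\delta(S_l,k^l)\to0$ as $l\to\infty$. The set of offsets is denoted by $\OO$.
\end{definition}

The set $\OO$ is closed and symmetric, and~\eqref{eq:norm} shows that
\begin{equation}
\label{eq:Lipschitz}
\|q\|\le|\kappa|\quad\text{for all }(q,\kappa)\in\OO.
\end{equation}

\begin{lemma}
\label{lemma:realized}
Let $\SF\subset C(T)$ be countable. For almost every $x$ and all $S,S'\in\SF$, there is a sequence $k$ with $\bar k=a(S'x)-a(Sx)$ and $\delta(S'S^{-1},k)=0$. In particular,
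$$ \bigl([S']-[S],\,a(S'x)-a(Sx)\bigr)\in\OO. $$
\end{lemma}

\begin{proof}
It is enough to treat one pair $S,S'$. Replacing $x$ by $Sx$, we may assume $S=\Id$. Apply the Overlap Lemma to the law $\nu$ of $(y,S'y)$, with $f=S'$ and $f'=\Id$. For almost every $x\in\widehat X$, the sequence $k_j:=p_j(S'x_j)-p_j(x_j)$ satisfies
$$ 0=\lim_\UU\err_j(k_j)=\int_{\{a\in B_{\bar k}\}}d\bigl(S'(\st y),\st(T^ky)\bigr)\,d\hat\mu(y). $$
This means that $\delta(S',k)=0$.
\end{proof}

Offsets can be added provided there is enough room in the cube, as for the periods of a word in the theorem of Fine and Wilf~\cite{FW1965}.

\begin{lemma}[Chain Lemma]
\label{lemma:chain}
Let $(q_r,\kappa_r)$ be finitely many offsets, let $m_r\in\ZZ$, and put $\kappa:=\sum_r m_r\kappa_r$. Assume that almost every $b\in B_\kappa$ is joined to $b+\kappa$ by a finite path in the interior of $B$, made of steps $\pm\kappa_r$, in which the signed number of steps with index $r$ is $m_r$ for each $r$. Then $(\sum_rm_rq_r,\kappa)\in\OO$.
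\end{lemma}

\begin{proof}
Let $(S_{r,l},k^{r,l})$ approximate $(q_r,\kappa_r)$ as in the definition. Put $S_l:=\prod_rS_{r,l}^{m_r}$ and $k^l:=\sum_rm_rk^{r,l}$. We must show that $\delta(S_l,k^l)\to0$.

There are countably many patterns of steps, and each of them works for an open set of starting points. So we can cover $B_\kappa$, up to a set of arbitrarily small measure, by finitely many compact sets, on each of which a single pattern works. Let $U$ be one of these sets, with a pattern of $N$ steps. For large $l$, the paths starting in $U$ remain in the interior of $B$ when each $\kappa_r$ is replaced by $\overline{k^{r,l}}$.

Starting from $x$ with $a(x)\in U$, apply successively the corresponding maps $T^{\pm k^{r,l}}$. They preserve $\hat\mu$. Hence, outside a set of $x$ of measure at most $N\max_r\delta(S_{r,l},k^{r,l})$, each step starts in the corresponding set $F(S_{r,l}^{\pm1},\pm k^{r,l})$. For such $x$, \eqref{eq:composition} and the commutativity of $C(T)$ give $x\in F(S_l,k^l)$. Since $\Leb(B_{\overline{k^l}}\vartriangle B_\kappa)\to0$, the result follows.
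\end{proof}

\begin{lemma}[Trapping Lemma]
\label{lemma:trapping}
Let $(q,\kappa)\in\OO$, and let $\SF\subset C(T)$ be countable. Then
$$ \hat\mu\bigl\{x:\ a(Sx)\notin B_\kappa\text{ for all }S\in\SF\bigr\}\ge\|q\|. $$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\SF$ is finite. Let $(S_l,k^l)$ approximate $(q,\kappa)$, and let $A_l$ be the complement of $F(S_l,k^l)$. By~\eqref{eq:norm}, $\liminf_l\hat\mu(A_l)\ge\|q\|$. By~\eqref{eq:invariance}, $A_l$ is invariant under each $S\in\SF$. Therefore
\begin{align*}
\hat\mu\{x\in A_l:\ a(Sx)\in B_\kappa\}&=\hat\mu\{x\in A_l:\ a(x)\in B_\kappa\}\\
&\le\delta(S_l,k^l)+\Leb(B_{\overline{k^l}}\vartriangle B_\kappa),
\end{align*}
which tends to $0$. It remains to remove these finitely many sets from $A_l$.
\end{proof}

\section{Weak Closure Theorem for rank-one $\ZZ^n$- and $\RR^n$-actions}

We call \emph{cloud} a compact set $\CC\subset Q\times B$ which projects onto $Q$ and satisfies $\CC-\CC\subset\OO$. By~\eqref{eq:Lipschitz}, a cloud is the graph of a $1$-Lipschitz map from a compact subset of $B$ onto $Q$.

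\begin{lemma}
\label{lemma:cloud}
The group $Q$ is compact. If it is infinite, there is a cloud contained in $Q\times\partial B$.
\end{lemma}

\begin{proof}
Let $\SF$ be a countable dense subset of $C(T)$. By Lemma~\ref{lemma:realized} and~\eqref{eq:Lipschitz}, for almost every $x$ we have
$$ \|[S']-[S]\|\le|a(S'x)-a(Sx)|\qquad(S,S'\in\SF). $$
Since $B$ is totally bounded, so is $Q$. Being complete, $Q$ is compact. As $\OO$ is closed, the closure $\CC_x$ of $\{([S],a(Sx)):S\in\SF\}$ is then a cloud for almost every $x$.

Assume that $Q$ is infinite. A cloud then contains points with distinct first coordinates and arbitrarily close second coordinates. So there are offsets $(q_l,\kappa_l)$ with $q_l\neq0$ and $\kappa_l\to0$. By the Trapping Lemma, for each $l$ some cloud $\CC_x$ has all its second coordinates in the closure of $B\setminus B_{\kappa_l}$, hence within $|\kappa_l|$ of $\partial B$. A limit point of these clouds for the Hausdorff distance is a cloud contained in $Q\times\partial B$.
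\end{proof}

Let us say that the direction $i$ is \emph{continuous} if there are offsets $(q,t\e_i)$ with $t\ne0$ arbitrarily small.

\begin{lemma}
\label{lemma:hyperplane}
Assume that the directions $1,\dots,n-1$ are continuous. Then there is a continuous homomorphism $\varphi:\RR^{n-1}\to Q$, with dense image, such that for all $\alpha\in(-1,1)^{n-1}$ and $\beta\in\RR$,
\begin{equation}
\label{eq:reduction}
\bigl(q,(\alpha,\beta)\bigr)\in\OO\quad\Longrightarrow\quad\bigl(q-\varphi(\alpha),\,\beta\e_n\bigr)\in\OO.
\end{equation}
\end{lemma}

\begin{proof}
We first construct $\varphi$. Fix $i<n$. The Chain Lemma, applied to straight paths, shows that integer multiples of offsets are offsets. Since $\OO$ is closed and $Q$ is compact, for every real $t$ there is some $q$ with $(q,t\e_i)\in\OO$.

Let $(q,t\e_i)$ and $(q',t'\e_i)$ be offsets with $|t|,|t'|\le1/2$. For almost every $b\in B_{(t+t')\e_i}$, one of the points $b+t\e_i$, $b+t'\e_i$ is interior to $B$. Hence $(q+q',(t+t')\e_i)\in\OO$. Taking $t'=-t$ and using~\eqref{eq:Lipschitz}, we see that for $|t|\le1/2$ there is a unique $\varphi_i(t)\in Q$ with $(\varphi_i(t),t\e_i)\in\OO$. The map $\varphi_i$ is then a local homomorphism with $\|\varphi_i(t)\|\le|t|$, so it extends to a continuous homomorphism on $\RR$. We set $\varphi(\alpha):=\sum_{i<n}\varphi_i(\alpha_i)$.

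To prove~\eqref{eq:reduction}, let $\kappa=(\alpha,\beta)$, and choose an integer $M\ge2$ with $|\alpha_i|/M<1-|\alpha_i|$ for all $i<n$. Let $b$ be interior to $B_{\beta\e_n}$. The side of $B_\kappa$ in direction $i$ has length $1-|\alpha_i|$, so we can go from $b$ to the interior of $B_\kappa$ by steps $\pm(\alpha_i/M)\e_i$. We then make the step $\kappa$, and we reach $b+\beta\e_n$ by further steps $\pm(\alpha_i/M)\e_i$. The whole path can be kept in the interior of $B$. For each $i$ with $\alpha_i\ne0$, the signed number of steps $(\alpha_i/M)\e_i$ is $-M$. The Chain Lemma gives~\eqref{eq:reduction}.

Finally, let $Q'$ be the closure of $\varphi(\RR^{n-1})$, and suppose that $Q'$ has a coset $P\neq Q'$. Among the offsets $(q,\beta\e_n)$ with $q\in P$, choose one with $|\beta|$ minimal. It exists by compactness, and $|\beta|\le1$, because every pair $(q,\e_n)$ is trivially an offset. We have $q\neq0$, hence $\beta\ne0$.

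Write $q=[S]$. By the Trapping Lemma, for a set of $x$ of positive measure, neither $a(x)$ nor $a(Sx)$ belongs to $B_{\beta\e_n}$. Their last coordinates then lie in the same half-open interval of length $|\beta|$. For almost all such $x$, both positions are interior to $B$ and Lemma~\ref{lemma:realized} applies. We get an offset $(q,(\alpha,\beta'))$ with $\alpha\in(-1,1)^{n-1}$ and $|\beta'|<|\beta|$. By~\eqref{eq:reduction}, this contradicts the minimality of $|\beta|$. Thus $Q'=Q$.
\end{proof}

Below, $\dim$ is the topological dimension and $\HH^p$ is the $p$-dimensional Hausdorff measure. We use Szpilrajn's theorem \cite[Chapter~VII]{HW1941}: if $p\ge1$ is an integer, a separable metric space with $\HH^p=0$ has dimension at most $p-1$.

\begin{theo}[Weak Closure Theorem in dimension $n$]
\label{thm:main}
Let $T$ be a rank-one action of $\ZZ^n$ or $\RR^n$, and let $Q=C(T)/W(T)$.
\begin{enumerate}
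\item The group $Q$ is compact and Abelian, and $\dim Q\le n-1$.
\item If $\dim Q=n-1$, then $Q$ is isomorphic to $\TT^{n-1}$ as a topological group.
\item If $n=2$, then $Q$ is either finite or isomorphic to $\TT$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{lemma:cloud}, $Q$ is compact, and it is either finite or a Lipschitz image of a subset of $\partial B$. So $\HH^n(Q)=0$, which proves~(1). If $n=1$, the hypothesis of Lemma~\ref{lemma:hyperplane} is empty, and its conclusion is that $Q$ is trivial.

Assume now that $n\ge2$, and that either $\dim Q=n-1$, or $n=2$ and $Q$ is infinite. In both cases there is a cloud $\CC\subset Q\times\partial B$. Cover $\partial B$ by finitely many closed $(n-1)$-dimensional cubes of side $1/2$. For each such cube $\Phi$, let $P$ and $A$ be the projections of $\CC\cap(Q\times\Phi)$ to $Q$ and to $\Phi$. The sets $P$ are closed and cover $Q$, so we can choose $\Phi$ such that $P$ has non-empty interior. Up to a permutation of the coordinates, $\Phi$ is orthogonal to $\e_n$. Note that $P$ is a Lipschitz image of $A$, and that finitely many translates of $P$ cover $Q$.

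If $\dim Q=n-1$, then $\HH^{n-1}(Q)>0$, hence $\HH^{n-1}(A)>0$. By Steinhaus's theorem, $A-A$ contains a neighborhood of $0$ in $\RR^{n-1}\times\{0\}$. If $n=2$ and $Q$ is infinite, then $A$ is infinite, and $A-A$ contains arbitrarily small non-zero multiples of $\e_1$. Since $\CC-\CC\subset\OO$, in both cases the directions $1,\dots,n-1$ are continuous.

Let $\varphi$ be given by Lemma~\ref{lemma:hyperplane}. For each $q\in P-P$ there is an offset $(q,(\alpha,0))$ with $|\alpha_i|\le1/2$ for all $i$. By~\eqref{eq:reduction} and~\eqref{eq:Lipschitz}, $q=\varphi(\alpha)$. The subgroup $\varphi(\RR^{n-1})$ is therefore open, hence closed, and being dense it is equal to $Q$. By the open mapping theorem, $Q$ is a compact quotient of $\RR^{n-1}$, that is, a torus of dimension at most $n-1$. This proves~(2) and~(3).
\end{proof}

\section{A rank-one action whose quotient is a torus}

Like the example of~\cite{DK2002}, ours is a Morse-type group extension of an odometer. At each stage, the space is divided into $n$ regions, and the $i$-th region is cut into slices orthogonal to $\e_i$. Inside a slice, any rotation of the fiber can be compensated by a translation parallel to the slice, which gives rank one. Random twists between the slices prevent a single translation from working in all regions.

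We fix $n\ge2$ and put $\theta:=1/(2^{n+1}n^2)$. We write $[N]:=\{0,\dots,N-1\}$, and integer parts of vectors are taken coordinatewise.

\begin{lemma}
\label{lemma:signs}
For every large $N$, there is a map $\eps:\ZZ/N\ZZ\to\{0,1\}$ such that, for every interval $J\subset[N]$ and every $w\not\equiv0\pmod N$,
$$ \Bigl|\sum_{b\in J}(-1)^{\eps(b)}\Bigr|\le\theta N,\qquad
\Bigl|\sum_{b\in J}(-1)^{\eps(b)+\eps(b+w)}\Bigr|\le\theta N. $$
\end{lemma}

\begin{proof}
Choose the bits $\eps(b)$ independently and uniformly. Each sum has mean zero, and changes by at most $4$ when one bit is changed. By the bounded differences inequality, it violates the bound with probability at most $2\exp(-\theta^2N/8)$. There are at most $N^3$ sums.
\end{proof}

\subsection*{Construction}

Let $N_j\to\infty$ be multiples of $n$, larger than $2$, for which Lemma~\ref{lemma:signs} provides maps $\eps_j$. For $1\le i\le n$, the \emph{$i$-th region} of $[N_j]^n$ is the set of $b$ with $(i-1)N_j/n\le b_1<iN_j/n$. On this region we put $\sigma_j(b):=\eps_j(b_i)$.

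Let $\tau:=(\frac12,\dots,\frac12)\in\TT^{n-1}$, and define $L:\RR^n\to\TT^{n-1}$ by
$$ L(t):=(t_1-t_n,\dots,t_{n-1}-t_n)\bmod1. $$
The homomorphism $L$ vanishes on $\ZZ^n$. For each $i$ and each $N$, the values $L(c/N)$ with $c\in[N]^n$ and $c_i=0$ fill the subgroup $(\frac1N\ZZ/\ZZ)^{n-1}$. For $c\in[N_j^2]^n$ we set
$$ \psi_j(c):=L(c/N_j)+\sigma_j\bigl(\lfloor c/N_j\rfloor\bigr)\tau. $$

The group $\ZZ^n$ acts freely on the odometer $\Omega:=\prod_{j\ge1}[N_j^2]^n$ by addition with carries in each of the $n$ coordinates. On $X:=\Omega\times\TT^{n-1}$, with its Haar measure, we define
$$ T_v(\omega,z):=\Bigl(\omega+v,\ z+\sum_{j\ge1}\bigl(\psi_j((\omega+v)_j)-\psi_j(\omega_j)\bigr)\Bigr). $$
Almost surely the sum has finitely many non-zero terms. This free action commutes with the rotations $S_t(\omega,z):=(\omega,z+t)$, $t\in\TT^{n-1}$.

\begin{lemma}
\label{lemma:example rank}
The action $T$ has rank one.
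\end{lemma}

\begin{proof}
Fix $j$, and put $N:=N_j$, $H:=\prod_{l<j}N_l^2$. We identify the first $j$ digits of $\omega$ with the point $u+Hc$ of $[HN^2]^n$, where $u\in[H]^n$ and $c=\omega_j$. As long as a translation keeps this point in $[HN^2]^n$, it changes neither the later digits nor $z':=z-\sum_{l\le j}\psi_l(\omega_l)$.

A \emph{slice} is the set of $c\in[N^2]^n$ such that $\lfloor c/N\rfloor$ lies in a given region, say the $i$-th, and has a given $i$-th coordinate. It is a box, with side $N$ in direction $i$ and sides at least $N^2/n$ in the other directions. On a slice, $\sigma_j(\lfloor c/N\rfloor)$ takes a constant value $\sigma$. For each slice and each $z'$, choose measurably $c^0\in[N]^n$ such that $c^0_i=0$ and
$$ z'+\sigma\tau+L(c^0/N)\in I:=[0,1/N)^{n-1}. $$
Let $E_j$ be the set of points such that $u=0$, $c\equiv c^0\pmod N$, and $c+[N]^n$ is contained in the slice of $c$.

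The sets $T_vE_j$, $v\in[HN]^n$, are disjoint. Since $c^0_i=0$, nothing is lost in the thin direction of a slice, and their union has measure at least $(1-n/N)^{n-1}$. On the level $T_{u+Hr}E_j$, where $u\in[H]^n$ and $r\in[N]^n$, the first $j-1$ digits are determined by $u$, and
$$ z\in\sum_{l<j}\psi_l(\omega_l)+L(r/N)+I. $$
Thus the diameters of the levels tend uniformly to $0$, and the measure of the tower tends to $1$.
\end{proof}

\begin{lemma}
\label{lemma:example closure}
If $S_t\in W(T)$, then $t=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be one of the $n-1$ coordinate characters of $\TT^{n-1}$, so that $\chi(\tau)=-1$. Viewing $\chi$ as a function on $X$, put $g_1(v):=\int\chi\circ T_v\cdot\overline\chi\,d\mu$. Define $g_j(v)$ in the same way for the construction started at stage $j$. We will prove that, with $C:=(4\pi+2)/\theta$,
\begin{equation}
\label{eq:cone}
|1-g_j(v)|\le C\bigl(1-|g_j(v)|\bigr)\quad\text{for all }j\ge1,\ v\in\ZZ^n.
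\end{equation}
This suffices. Indeed, if $T_{v_l}\to S_t$, then $g_1(v_l)\to\chi(t)$, which has modulus $1$. So $\chi(t)=1$ for each of our characters.

Fix $j$, put $N:=N_j$, and write the $j$-th digit as $r+Nb$, with $r$ and $b$ independent and uniform in $[N]^n$. Following the carries, we get
$$ g_j(v)=\chi\bigl(L(v/N)\bigr)\,\EE_r\Bigl[G\bigl(\lfloor(r+v)/N\rfloor\bigr)\Bigr], $$
where
$$ G(w):=\EE_b\Bigl[(-1)^{\sigma_j(b)+\sigma_j((b+w)\bmod N)}\,g_{j+1}\bigl(\lfloor(b+w)/N\rfloor\bigr)\Bigr]. $$
Clearly $G(Nu)=g_{j+1}(u)$ for $u\in\ZZ^n$.

We claim that $|G(w)|\le1-\theta$ if $w\notin N\ZZ^n$. Choose $i$ with $w_i\not\equiv0\pmod N$. Classify the points $b$ of the $i$-th region according to the value of $\lfloor(b+w)/N\rfloor$ and the index $i'$ of the region containing $(b+w)\bmod N$. There are at most $2^nn$ classes, and they are boxes. One of them has density at least $2\theta$ in $[N]^n$, so all its sides have length at least $2\theta N$. On this box the factor $g_{j+1}$ is constant, and the sign is $(-1)^{\eps_j(b_i)+\eps_j(b_{i'}+w_{i'})}$. By Lemma~\ref{lemma:signs}, the mean of this sign over the box has modulus at most $1/2$: we use the first inequality if $i'\neq i$, and the second one if $i'=i$. The claim follows.

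We now prove~\eqref{eq:cone} by induction on $|v|_\infty$, simultaneously for all $j$. It is obvious for $v=0$. For $v\neq0$, write $v=N^2u+N\xi$ with $u\in\ZZ^n$ and $|\xi|_\infty\le N/2$. Then $|u|_\infty<|v|_\infty$. The vector $\lfloor(r+v)/N\rfloor=Nu+\lfloor r/N+\xi\rfloor$ either equals $Nu$ or lies outside $N\ZZ^n$. Since $N\xi\in\ZZ^n$, the second case has probability $\lambda\ge\min(1,|\xi|_\infty)$. Hence
$$ g_j(v)=\chi(L(\xi))\bigl((1-\lambda)g_{j+1}(u)+\lambda\zeta\bigr),\qquad|\zeta|\le1-\theta, $$
and $|1-\chi(L(\xi))|\le\min(2,4\pi|\xi|_\infty)\le4\pi\lambda$. It follows that
\begin{align*}
1-|g_j(v)|&\ge(1-\lambda)\bigl(1-|g_{j+1}(u)|\bigr)+\lambda\theta,\\
|1-g_j(v)|&\le(1-\lambda)\,|1-g_{j+1}(u)|+(4\pi+2)\lambda.
\end{align*}
The induction hypothesis, applied to $g_{j+1}(u)$, gives~\eqref{eq:cone}.
\end{proof}

\begin{theo}
\label{thm:example}
For every $n\ge2$ there is a free rank-one $\ZZ^n$-action, with cubic towers, such that $C(T)/W(T)$ is isomorphic to $\TT^{n-1}$.
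\end{theo}

\begin{proof}
By Lemma~\ref{lemma:example closure}, $t\mapsto[S_t]$ embeds $\TT^{n-1}$ in $Q(T)$, so $\dim Q(T)\ge n-1$. We conclude by Lemma~\ref{lemma:example rank} and Theorem~\ref{thm:main}.
\end{proof}

\section{Rigidity of rank-one actions and of their factors}

\begin{theo}
\label{thm:nonrigid}
If a rank-one action $T$ of $\ZZ^n$ or $\RR^n$ is not rigid, then $\{T_\gamma:\gamma\in\Gamma\}$ has finite index in $C(T)$.
\end{theo}

\begin{proof}
If $T_{\gamma_l}$ converges and $(\gamma_l)$ is unbounded, then suitable differences $\gamma_{l'}-\gamma_l$ show that $T$ is rigid. Hence $W(T)=\{T_\gamma:\gamma\in\Gamma\}$ for a non-rigid action. It is thus enough to prove that $T$ is rigid when $Q$ is infinite.

Fix $\eta>0$, partition $B$ into $M$ cubes of diameter at most $\eta$, and put $N:=nM$. Lemma~\ref{lemma:realized}, applied to infinitely many automorphisms in distinct classes, provides $S\notin W(T)$ and a sequence $k$ with $\delta(S,k)=0$ and $|\bar k|\le\eta/N$. Put $\kappa:=\bar k$. By the Trapping Lemma, we can choose $x$ such that $a(S^rx)\notin B_\kappa$ for $0\le r\le N$, and such that Lemma~\ref{lemma:realized} holds at $x$ for the powers of $S$.

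The set $B\setminus B_\kappa$ is the union of $n$ possibly empty slabs. In the $i$-th slab, the $i$-th coordinate ranges over a half-open interval of length $|\kappa_i|$. Two of our $N+1$ positions lie in the same small cube and in the same slab, say the $i$-th. We obtain $1\le m\le N$ and a sequence $k'$ with
$$ \delta(S^m,k')=0,\qquad|\overline{k'}|\le\eta,\qquad|(\overline{k'})_i|<|\kappa_i|. $$
By~\eqref{eq:composition} and~\eqref{eq:norm}, both $F(S^m,mk)$ and $F(S^{-m},-k')$ have measure at least $1-\eta$. So $F(\Id,mk-k')$ has measure at least $1-2\eta$. For $\gamma_j:=s_j(mk_j-k'_j)$, this gives $\lim_\UU\rho(T_{\gamma_j},\Id)\le2\eta$. Moreover $m\kappa_i-(\overline{k'})_i\neq0$, so that $\lim_\UU|\gamma_j|=\infty$. As $\eta$ is arbitrary, $T$ is rigid.
\end{proof}

To deal with factors, we need to know that points on different orbits are far apart in the towers.

\begin{lemma}
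\label{lemma:escape}
Consider an approximating sequence of towers, and a self-joining $\nu$ giving measure zero to $\{(x,T_\gamma x):x\in X,\ \gamma\in\Gamma\}$. For every $M>0$, the $\nu$-measure of
$$ V_j:=\bigl\{(x,x')\in Y_j\times Y_j:\ s_j|p_j(x')-p_j(x)|\le M\bigr\} $$
tends to $0$.
\end{lemma}

\begin{proof}
Since $\nu(V_j)\le\mu(Y_j)$, we may assume that $\mu(Y_j)$ is bounded away from $0$. The distance $d_M(x,y):=\max_{|\gamma|\le M}d(T_\gamma x,T_\gamma y)$ defines the topology of $X$. So there are maps $u_j:R_j\to X$ with
$$ \eta_j:=\int_{Y_j}d_M\bigl(x,u_j(p_j(x))\bigr)\,d\mu\longrightarrow0. $$
For $s_j|k|\le M$, let $D_j(k):=\sum_{r\in R_j\cap(R_j-k)}d\bigl(T_{s_jk}u_j(r),u_j(r+k)\bigr)$. Comparing both points with $T_{s_jk}y$, for $y$ in the level $r$, we get $\mu(E_j)D_j(k)\le2\eta_j$.

Let $c_j(k)$ be as in the proof of the Overlap Lemma. The column of index $k$ has $\nu$-measure $c_j(k)\mu(Y_j(k))/\mu(E_j)$. For large $j$ we have $\mu(Y_j(k))\ge\mu(Y_j)/2$ whenever $s_j|k|\le M$. Hence the function $\Psi(x,x'):=\min_{|\gamma|\le M}d(T_\gamma x,x')$ satisfies
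$$ \int_{V_j}\Psi\,d\nu\le2\eta_j+\sum_{s_j|k|\le M}c_j(k)D_j(k)\le2\eta_j+\frac{4\eta_j}{\mu(Y_j)}\longrightarrow0. $$
Since $\Psi>0$ $\nu$-almost everywhere, $\nu(V_j)\to0$.
\end{proof}

Let $\pi:X\to Z$ be a factor of an ergodic action. We choose compact models in which $\pi$ is continuous and equivariant. By ergodicity, either almost all conditional measures are uniform on the same finite number of points, or almost all are continuous. We speak of \emph{finite} or \emph{infinite fibers} accordingly.

If the fibers have at least $N\ge2$ points, let $\nu_N$ be the $N$-fold relatively independent joining over $Z$, conditioned on the coordinates being distinct. Its two-dimensional marginals are all equal to $\nu_2$.

The stabilizer of a point of $Z$ is almost surely constant, because $\Gamma$ is Abelian and the action is ergodic. If it is non-trivial, the factor is rigid. Otherwise $\nu_2$ satisfies the hypothesis of Lemma~\ref{lemma:escape}.

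\begin{theo}
\label{thm:factors}
Let $T$ be a rank-one action of $\ZZ^n$ or $\RR^n$. Every factor of $T$ with infinite fibers is rigid.
\end{theo}

\begin{proof}
We may assume that the stabilizer is trivial. Fix $\eta>0$, and partition $B$ into $N-1$ cubes of diameter at most $\eta$. Among $N$ points of $Y_j$, two have their rescaled positions in the same cube. Applying this to points chosen according to $\nu_N$, we see that, for large $j$, the pairs $(x,x')\in Y_j\times Y_j$ for which $k:=p_j(x')-p_j(x)$ satisfies $\sum_i|k(i)|/h_j(i)\le\eta$ have $\nu_2$-measure at least $N^{-2}$.

We use Lemma~\ref{lemma:escape}, and the Overlap Lemma with $f=f'=\pi$. For large $j$, one of these pairs also satisfies $s_j|k|>1/\eta$ and $\err_j(k)\le\eta$. Then
$$ \int_Xd\bigl(\pi(y),\pi(T_{s_jk}y)\bigr)\,d\mu\le\err_j(k)+\mu\bigl(X\setminus Y_j(k)\bigr)\le3\eta. $$
As $\eta$ is arbitrary, the factor is rigid.
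\end{proof}

\begin{corollary}
A mildly mixing rank-one action of $\ZZ^n$ or $\RR^n$ has finite index in its centralizer, and it is a finite extension of each of its factors other than the one-point system.
\end{corollary}

\section{King's theorems for finite rank}

We come back to $n=1$. For $m=1$, the two parts of the next statement are the Weak Closure Theorem and the rigidity of proper factors.

\begin{theo}
\label{thm:finite rank}
Let $T$ be an ergodic transformation or flow of rank at most $m$.
\begin{enumerate}
\item For every $S\in C(T)$, there are integers $\ell_1,\dots,\ell_m$ with $1\le|\ell_r|\le m$, and times $\gamma_{j,r}$, such that
$$ \int_X\min_{1\le r\le m}d\bigl(T_{\gamma_{j,r}}x,S^{\ell_r}x\bigr)\,d\mu\xrightarrow[j\to\infty]{}0. $$
\item For every factor $\pi$ whose fibers have more than $m$ points, there are times $\gamma_{j,r}$, tending to infinity with $j$, such that
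$$ \int_X\min_{1\le r\le m}d\bigl(\pi(T_{\gamma_{j,r}}x),\pi(x)\bigr)\,d\mu\xrightarrow[j\to\infty]{}0. $$
\end{enumerate}
\end{theo}

\begin{proof}
We add an index $r$ to the objects attached to the $r$-th sequence of towers.

(1) For $1\le|\ell|\le m$, let $\err_{j,r}^\ell$ be the error of the Overlap Lemma for $f=S^\ell$ and $f'=\Id$. By this lemma, there are $\eps_j\to0$ and sets $X_j$ with $\mu(X_j)\to1$ such that the following holds for $x\in X_j$. The points $x,Sx,\dots,S^mx$ all lie in the towers, and whenever $S^ux$ and $S^vx$ lie in the same tower $r$, with $u\ne v$,
$$ \err_{j,r}^{v-u}\bigl(p_{j,r}(S^vx)-p_{j,r}(S^ux)\bigr)\le\eps_j. $$
Let $k_{j,r}$ be the least integer $k\ge0$ such that $\err_{j,r}^\ell(k)\le\eps_j$ for some $1\le|\ell|\le m$. It exists, since the error vanishes when $k$ exceeds the height. Along $\UU$, we can take $\ell$ equal to a constant $\ell_r$. Writing $k_r:=(k_{j,r})_j$, we see that the ultraproduct of the sets $Y_{j,r}(k_{j,r})$ is contained in $F(S^{\ell_r},k_r)$.

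Let $x\in X_j$. Two of the $m+1$ points $S^ux$ lie in the same tower $r$. By minimality, the difference of their heights is at least $k_{j,r}$, so the lower one belongs to $Y_{j,r}(k_{j,r})$. Therefore the sets $S^{-u}F(S^{\ell_r},k_r)$ cover $\widehat X$. By~\eqref{eq:invariance}, the $m$ sets $F(S^{\ell_r},k_r)$ already cover $\widehat X$. With $\gamma_{j,r}:=s_{j,r}k_{j,r}$, the integral in~(1) tends to $0$ along $\UU$, hence along a subsequence.

(2) If the stabilizer in the factor is non-trivial, we take the times in it. Otherwise we apply Lemma~\ref{lemma:escape} and the Overlap Lemma to $\nu_2$, with $f=f'=\pi$. They provide $\eps_j\to0$ and $M_j\to\infty$ such that, with $\nu_{m+1}$-probability tending to $1$, the $m+1$ points lie in the towers, and the difference $k$ of the heights of any two of them in the same tower $r$ satisfies
$$ s_{j,r}|k|>M_j\quad\text{and}\quad\err_{j,r}(k)\le\eps_j. $$
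Let $k_{j,r}$ be the least positive integer with these two properties, and $\gamma_{j,r}:=s_{j,r}k_{j,r}$. As above, with probability tending to $1$, one of the $m+1$ points lies in some $Y_{j,r}(k_{j,r})$. The integrand in~(2) takes the same value at all these points, since they have the same image under $\pi$. So the integral is at most $m(m+1)\eps_j+o(1)$.
\end{proof}

\end{document}
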